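# An elementary proof of well-posedness for one-dimensional reflected rough differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deya, Gubinelli, Hofmanová and Tindel proved that a scalar rough differential equation reflected at zero has exactly one solution. We give a short proof from first principles. On a short time interval, any real sequence equals the unreflected Euler scheme plus a weighted sum of its one-step errors, with weights close to 1. Uniqueness follows because the weights are positive, and existence because they are close to 1. The proof uses no sewing lemma, Gronwall lemma, rough integral, Skorokhod map or fixed point theorem.

## 1. Introduction

### The theorem

Fix $T>0$ and $2\le p<3$. For a path $y$, write $y_{st}=y_t-y_s$. Repeated indices are summed from $1$ to $N$.

A *control* is a function $\omega(s,t)\ge0$, defined for $s\le t$, such that $\omega(s,u)+\omega(u,t)\le\omega(s,t)$ and $\omega(s,t)\to0$ uniformly as $t-s\to0$. A function $g_{st}$ has *finite $q$-variation* on an interval if $|g_{st}|^q$ is bounded there by a control. For a path, this refers to its increments and includes continuity.

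A *rough path* on $[0,T]$ is a pair $X_{st}\in\mathbb R^N$, $\mathbb X_{st}\in\mathbb R^{N\times N}$ that satisfies Chen's relations
$$
X_{st}=X_{su}+X_{ut},\qquad \mathbb X^{ij}_{st}=\mathbb X^{ij}_{su}+\mathbb X^{ij}_{ut}+X^i_{su}X^j_{ut}\qquad(s\le u\le t)
$$
and, for some control $\omega$, the bounds
$$
|X_{st}|\le h_{st},\qquad |\mathbb X_{st}|\le h_{st}^2,\qquad\text{where } h_{st}:=\omega(s,t)^{1/p}.
$$
In particular, $X$ and $\mathbb X$ are continuous and vanish on the diagonal.

Given $f=(f_1,\dots,f_N):\mathbb R\to\mathbb R^N$, put $F_{ij}=f_if_j'$ and define the *Euler map* $E_{st}:\mathbb R\to\mathbb R$ by
$$
E_{st}=\mathrm{id}+G_{st},\qquad G_{st}=f_j\,X^j_{st}+F_{ij}\,\mathbb X^{ij}_{st}.
$$

**Definition** ([6, Definition 2]). A *solution* of the reflected equation
$$
dy=f(y)\,d\mathbf X+dm,\qquad y\,dm=0,\qquad y_0=a
$$
is a pair of continuous paths $(y,m)$ on $[0,T]$ such that:

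1. $y\ge0$, $y_0=a$, and $y$ has finite $p$-variation;
2. $m$ is nondecreasing, $m_0=0$, and the measure $dm$ is carried by $\{t:y_t=0\}$;
3. the remainder $r_{st}:=y_t-E_{st}(y_s)-m_{st}$ has finite $p/3$-variation on each member of some countable cover of $[0,T]$ by intervals.

(In [6] the second-order coefficient is written $f_i'f_j$, and the computations there correspondingly use the transpose of $\mathbb X$.)

**Theorem.** *Let $a\ge0$ and let $f\in C_b^3$, that is, $f$ is bounded with three bounded derivatives. For every rough path, the reflected equation has exactly one solution on $[0,T]$.*

This is the main theorem of [6] (Theorem 4), where it is stated for $a>0$ and geometric rough paths.

### Earlier proofs

Existence was first proved by Aida [1], also in multidimensional domains, using an implicit Euler scheme and estimates for the Skorokhod problem.

Deya, Gubinelli, Hofmanová and Tindel [6] proved uniqueness. They expand smooth approximations of $|y-\tilde y|$, bound the remainders with the sewing lemma, and conclude with a rough Gronwall lemma. Their existence proof is a separate argument, based on reflected ordinary differential equations, the sewing lemma and a bound for the Skorokhod problem. Richard, Tanré and Torres [9] extended this uniqueness proof to moving barriers. They obtained existence for $f\in C_b^4$ by penalisation, using the unreflected flow and the positivity of its Jacobian.

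The simplest earlier proof we know is that of Allan, Liu and Prömel [2], which also allows jumps. Their uniqueness proof is a short argument by contradiction. It rests on the stability theory of controlled rough paths and rough integrals, and on the theorem of Falkowski and Słomiński [7] that the Skorokhod map is Lipschitz in $p$-variation. Their existence proof applies Schauder's theorem in a space of controlled paths.

In dimension two and higher, uniqueness fails for $p>2$, as shown by Gassiat [8].

### What is new

The contribution is the proof. Both halves of the theorem are read off from one identity for the *unreflected* scheme, Lemma 3. We never estimate a variation norm of the difference of two solutions, and in the uniqueness proof the reflection term is discarded because of its sign. The tools are Taylor's formula, one induction, a telescoping sum and a diagonal subsequence. No result on rough paths or on reflection is quoted.

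Several ingredients are known. The induction in Lemma 2 is Davie's [5], and versions in Lipschitz norm are due to Bailleul [3] and to Brault and Lejay [4]. Without reflection, Davie also uses the diagonal argument for existence, and the telescoping sum, bounded in absolute value, for uniqueness. Considering the last time at which two solutions agree is the classical argument for Skorokhod's problem [10], and it also appears in [2, 6]. Our observation is that keeping the weights in the telescoping sum, with their signs, takes care of the reflection in both halves of the theorem.

Sections 2–4 contain the whole proof.

## 2. The unreflected scheme

For $g:\mathbb R\to\mathbb R$ let $\|g\|=\sup|g|+\operatorname{Lip}(g)$. Then
$$
\|g_1g_2\|\le\|g_1\|\,\|g_2\|,\qquad \|g\circ\psi\|\le\max(1,\operatorname{Lip}\psi)\,\|g\|. \tag{1}
$$

**Lemma 1.** *There is a constant $A>0$, depending only on $f$, such that whenever $s\le u\le t$ and $h:=h_{st}\le1$,*
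$$
\|G_{st}\|\le Ah,\qquad \|G_{st}'\|\le Ah,\qquad \|E_{ut}\circ E_{su}-E_{st}\|\le Ah^3 .
$$

*Proof.* The functions $f_j,f_j',f_j'',F_{ij},F_{ij}'$ have finite norm, which gives the first two bounds. By Chen's relations,
$$
E_{ut}\circ E_{su}-E_{st}=\big[f_j\circ E_{su}-f_j-F_{ij}X^i_{su}\big]X^j_{ut}+\big[F_{ij}\circ E_{su}-F_{ij}\big]\mathbb X^{ij}_{ut}.
$$
Put $g=G_{su}$. By Taylor's formula, the two brackets equal
$$
f_j'F_{kl}\,\mathbb X^{kl}_{su}+g^2\int_0^1(1-\tau)\,f_j''\circ(\mathrm{id}+\tau g)\,d\tau
\qquad\text{and}\qquad
g\int_0^1F_{ij}'\circ(\mathrm{id}+\tau g)\,d\tau .
$$
Since $\|g\|=O(h)$, their norms are $O(h^2)$ and $O(h)$ by (1). ∎

Put $\kappa=2^{1-3/p}<1$ and $K=4A/(1-\kappa)$, so that $\kappa K+3A<K$. Fix $\delta\in(0,1]$ so small that, with $\ell:=1+2A\delta$,
$$
\ell\le\tfrac32,\qquad K\delta^2\le A,\qquad \ell^2\kappa K+3A\le K. \tag{2}
$$
Call $[s,t]$ *short* if $h_{st}\le\delta$. Subintervals of short intervals are short, and so are all intervals of sufficiently small length.

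Let $\pi$ be a finite set of times. Its *steps* are the intervals between consecutive points. For $s\le t$ in $\pi$, let $E^\pi_{st}$ be the composition, in time order, of the maps $E_{uv}$ over the steps $[u,v]\subset[s,t]$, with $E^\pi_{ss}=\mathrm{id}$.

**Lemma 2.** *If $s\le t$ belong to $\pi$ and $[s,t]$ is short, then*
$$
\|E^\pi_{st}-E_{st}\|\le Kh_{st}^3,\qquad \|E^\pi_{st}-\mathrm{id}\|\le 2Ah_{st}.
$$

*Proof.* The first bound implies the second, by Lemma 1 and (2). We prove the first by induction on the number of steps in $[s,t]$. Write $R_{uv}=E^\pi_{uv}-E_{uv}$ and $h=h_{st}$. If there is at most one step, then $R_{st}=0$.

Otherwise, let $s\le u\le v\le t$ be points of $\pi$ with $u<t$. Then
$$
R_{sv}=R_{uv}\circ E^\pi_{su}+\big(E_{uv}\circ E^\pi_{su}-E_{uv}\circ E_{su}\big)+\big(E_{uv}\circ E_{su}-E_{sv}\big),
$$
and the middle term equals
$$
R_{su}\cdot\Big(1+\int_0^1G_{uv}'\circ\big(\tau E^\pi_{su}+(1-\tau)E_{su}\big)\,d\tau\Big).
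$$
The maps $E_{su}$ and $E^\pi_{su}$ are $\ell$-Lipschitz, the latter by the induction hypothesis. So the factor in large parentheses has norm at most $1+\ell A\delta\le\ell$, and
$$
\|R_{sv}\|\le\ell\big(\|R_{su}\|+\|R_{uv}\|\big)+Ah^3. \tag{3}
$$

Now let $u$ be the last point of $\pi\cap[s,t)$ with $\omega(s,u)\le\frac12\omega(s,t)$, and let $v$ be the next point of $\pi$. Then $\omega(v,t)\le\frac12\omega(s,t)$, either because $v=t$ or by superadditivity. The induction hypothesis gives
$$
\|R_{su}\|+\|R_{vt}\|\le 2K\big(\tfrac12\omega(s,t)\big)^{3/p}=\kappa Kh^3 .
$$
Apply (3) to the points $(s,u,v)$, noting that $R_{uv}=0$. If $v<t$, apply it also to $(s,v,t)$. Using (2), we obtain
$$
\|R_{st}\|\le\ell^2\big(\|R_{su}\|+\|R_{vt}\|\big)+3Ah^3\le(\ell^2\kappa K+3A)h^3\le Kh^3. \qquad ∎
$$

**Lemma 3.** *Let $\pi$ be a partition of a short interval $[s,t]$, and let $(x_u)_{u\in\pi}$ be any real numbers. Then there are weights $\lambda_{uv}$ such that*
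$$
x_t=E^\pi_{st}(x_s)+\sum_{[u,v]}\lambda_{uv}\,\big(x_v-E_{uv}(x_u)\big),\qquad |\lambda_{uv}-1|\le2Ah_{st}\le\tfrac12 ,
$$
*where the sum runs over the steps of $\pi$.*

*Proof.* Telescoping $u\mapsto E^\pi_{ut}(x_u)$ gives
$$
x_t-E^\pi_{st}(x_s)=\sum_{[u,v]}\Big(E^\pi_{vt}(x_v)-E^\pi_{vt}\big(E_{uv}(x_u)\big)\Big).
$$
By Lemma 2, every difference quotient of $E^\pi_{vt}$ is within $2Ah_{st}$ of $1$. ∎

## 3. Uniqueness

Let $(y,m)$ and $(\tilde y,\tilde m)$ be solutions, with remainders $r$ and $\tilde r$. Put $\rho=|r|+|\tilde r|$. We use condition 3 of the definition only through the following consequence:
$$
\inf_\pi\sum_{[u,v]}\rho_{uv}=0\quad\text{for every } s<t, \tag{4}
$$
where $\pi$ ranges over the partitions of $[s,t]$. We check (4) at the end of this section.

Suppose that $y_t>\tilde y_t$ for some $t$. Let $s$ be the last time before $t$ at which the two paths agree, so that $y>\tilde y\ge0$ on $(s,t]$. Moving $t$ closer to $s$, we may assume that $[s,t]$ is short.

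Since $y>0$ on $(s,t]$, the path $m$ is constant on $[s,t]$. On any step $[u,v]$ of a partition $\pi$ of $[s,t]$, we therefore have
$$
y_v-E_{uv}(y_u)=r_{uv},\qquad \tilde y_v-E_{uv}(\tilde y_u)=\tilde m_{uv}+\tilde r_{uv}\ge\tilde r_{uv}.
$$
The weights in Lemma 3 lie in $[\frac12,\frac32]$, so
$$
y_t\le E^\pi_{st}(y_s)+\tfrac32\sum|r_{uv}|,\qquad \tilde y_t\ge E^\pi_{st}(\tilde y_s)-\tfrac32\sum|\tilde r_{uv}|.
$$
As $y_s=\tilde y_s$, this gives $0<y_t-\tilde y_t\le\frac32\sum\rho_{uv}$ for every $\pi$, contradicting (4).

By symmetry, $y=\tilde y$. Then $|m_{uv}-\tilde m_{uv}|\le\rho_{uv}$ for all $u\le v$. Summing over partitions of $[0,t]$ and using (4) gives $m_t=\tilde m_t$.

*Proof of (4).* Intersecting the covers for $r$ and $\tilde r$ gives a countable cover by intervals $I_k$, on each of which $\rho\le w_k^{3/p}$ for some control $w_k$. Since $3/p>1$, on any compact subinterval of $I_k$ the sums $\sum\rho_{uv}$ tend to $0$ with the mesh.

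The $I_k$ need not be open, so we also treat their endpoints $c_1,c_2,\dots$. The function $\rho$ is continuous and vanishes on the diagonal. Given $\varepsilon>0$, choose open intervals $B_j\ni c_j$ on which $\rho\le\varepsilon2^{-j}$. The $B_j$ and the interiors of the $I_k$ cover $[s,t]$. Using a minimal finite subcover, cut $[s,t]$ into closed intervals assigned to distinct members of this cover. Those assigned to the $B_j$ contribute at most $\varepsilon$ in total. The others contribute arbitrarily little after subdivision. ∎

## 4. Existence

Let $D_n=\{kT2^{-n}:0\le k\le2^n\}$, and choose $n_0$ so that all steps of $D_{n_0}$ are short. For $n\ge n_0$, define $(y,m)=(y^n,m^n)$ on $D_n$ by the projected Euler scheme: $y_0=a$, $m_0=0$, and on each step $[u,v]$,
$$
y_v=\max\big(E_{uv}(y_u),0\big),\qquad m_{uv}=y_v-E_{uv}(y_u).
$$
Thus $y\ge0$, the sequence $m$ is nondecreasing, and $m$ increases on a step $[u,v]$ only if $y_v=0$.

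**Estimates.** Let $[s,t]$ be short with endpoints in $D_n$, and put $h=h_{st}$. Lemma 3 gives
$$
|y_t-E^{D_n}_{st}(y_s)-m_{st}|\le2Ah\,m_{st}\le\tfrac12m_{st}.
$$
Combining this with each of the two bounds in Lemma 2, we get
$$
|y_t-E_{st}(y_s)-m_{st}|\le Kh^3+2Ah\,m_{st}, \tag{5}
$$
$$
|y_{st}-m_{st}|\le2Ah+\tfrac12m_{st}. \tag{6}
$$
If $m_{st}>0$, let $v$ be the right endpoint of the last step in $[s,t]$ on which $m$ increases. Then $y_v=0$ and $m_{sv}=m_{st}$, so (6) on $[s,v]$ yields $y_s+\frac12m_{st}\le2Ah$. In all cases, therefore,
$$
m_{st}\le2\,(2Ah-y_s)^+ . \tag{7}
$$
From (7) and (6),
$$
m_{st}\le4Ah,\qquad |y_{st}|\le8Ah. \tag{8}
$$

**Passage to the limit.** Applying (8) within each step of $D_{n_0}$ shows that $y^n$ and $m^n$ are bounded uniformly in $n$. A diagonal subsequence thus converges at every point of $\bigcup_nD_n$. The limit satisfies (5)–(8). By (8) it is uniformly continuous, so it extends to a continuous pair $(y,m)$ on $[0,T]$. Approximating intervals from inside shows that (5)–(8) hold on every short interval.

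We check the three conditions of the definition.

1. Clearly $y\ge0$ and $y_0=a$. There is a constant $C$ with $|y_{st}|\le Ch_{st}$ for all $s\le t$: this follows from (8) when $h_{st}\le\delta$, and from the boundedness of $y$ otherwise. So $y$ has finite $p$-variation.

2. Clearly $m$ is nondecreasing and $m_0=0$. If $y_u>0$, then $2Ah_{st}<y_s$ for a small enough neighbourhood $[s,t]$ of $u$ in $[0,T]$, and (7) gives $m_{st}=0$. So $dm$ is carried by $\{y=0\}$.

3. The function $w(s,t)=\omega(s,t)+m_{st}$ is a control. Since $1+1/p\ge3/p$, inequality (5) gives
$$
|r_{st}|\le(K+2A)\,w(s,t)^{3/p}
$$
on every short interval with $w(s,t)\le1$. Finitely many such intervals cover $[0,T]$.

Hence $(y,m)$ is a solution, and the theorem is proved. ∎

## 5. Two complements

Neither of these is needed for the theorem.

**Continuous barriers.** The theorem remains true for reflection above any continuous function $b$ with $b_0\le a$, meaning that $y\ge b$ and $dm$ is carried by $\{y=b\}$. In [9] the barrier is assumed to be Hölder continuous, and in [2] to have finite $p$-variation.

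Section 3 applies with $y>\tilde y\ge b$ in place of $y>\tilde y\ge0$. In Section 4, set $y_v=\max(E_{uv}(y_u),b_v)$. Then (5) and (6) are unchanged, and (7) becomes
$$
m_{st}\le2\Big(2Ah+\max_{[s,t]}b-y_s\Big)^+ .
$$
Since $y_s\ge b_s$, this bound and (6) give a modulus of continuity independent of $n$, which replaces (8) in the passage to the limit. Conditions 2 and 3 follow as before. Finite $p$-variation of $y$ follows from (6), because $m_{st}^p$ is a control.

**Existence for $f\in C_b^2$.** In [6, Theorem 6], existence alone is proved under this weaker hypothesis. It follows here by running the induction of Lemma 2 directly on the projected scheme.

For $f\in C_b^2$, the proof of Lemma 1 still gives $\|G_{st}\|\le Ah$ and $\sup|E_{ut}\circ E_{su}-E_{st}|\le Ah^3$. The remainder $r_{st}=y_t-E_{st}(y_s)-m_{st}$ of the scheme vanishes on steps. Put $W_{st}=h_{st}^3+h_{st}m_{st}$. For grid points $s\le u\le v\le t$ with $[s,t]$ short,
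$$
r_{sv}=r_{uv}+E_{uv}\big(E_{su}(y_s)+m_{su}+r_{su}\big)-E_{sv}(y_s)-m_{su},
$$
and hence
$$
|r_{sv}|\le\ell\big(|r_{su}|+|r_{uv}|\big)+AW_{st}.
$$
This replaces (3). The points $u,v$ chosen in Lemma 2 satisfy $W_{su}+W_{vt}\le\kappa W_{st}$, since $2^{-1/p}\le\kappa$. The same induction therefore gives $|r_{st}|\le KW_{st}$, which is (5) with $K$ in place of $2A$. After decreasing $\delta$ so that $K\delta\le\frac12$, it also gives (6). The rest of Section 4 uses only these two inequalities.
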